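# Exponentially convergent regularization of the Hartree-Fock-Bogoliubov equations for superfluid trapped fermionic atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hartree-Fock-Bogoliubov equations for a trapped Fermi gas with a zero-range interaction. The usual regularizations combine a sharp cutoff with a semiclassical counterterm. We show that in a spherical trap their error in the pair density cannot decrease uniformly faster than the inverse square root of the cutoff energy. We propose to average over the cutoffs below $\Lambda$ with an explicit weight of order $n$. For smooth fields the error then becomes $O(\Lambda^{-n-1/2})$, without any gradient terms. We also prove that self-consistent solutions in a spherical harmonic trap are analytic. Every stable solution is reproduced by a self-consistent calculation with $N_C$ oscillator shells up to an error $e^{-c\sqrt{N_C}}$. For general analytic fields this rate is optimal up to the constant $c$.

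## I. Introduction

Superfluid gases of trapped fermionic atoms are commonly described by the Hartree-Fock-Bogoliubov (HFB), or Bogoliubov-de Gennes, equations. The interaction has practically zero range, so the sum over quasiparticle states in the gap equation diverges. The way this divergence is removed determines how many states must be computed.

Bruun et al. [1] defined the pairing field in a trap through the pseudopotential. Bulgac and Yu [2] evaluated the high-energy part in Thomas-Fermi approximation. Grasso and Urban [3] adapted this method to an oscillator basis and found that including the Hartree field in the local Fermi momentum, their scheme (b), greatly improves the convergence. Later methods treat all states above the cutoff in local-density approximation [4,5]. The most refined ones known to us add gradient corrections, taken from the derivation of the Gross-Pitaevskii equation [6] or from second-order Thomas-Fermi theory [7]. A sharp cutoff with a running coupling constant remains in use in current codes [8].

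These methods correct only the smooth part of the cutoff dependence. Fluctuations remain whenever levels cross the cutoff [9]. As far as we know, no error bound has been proved for any of them.

In this paper we show that such methods are limited to a power law, and we construct one that converges exponentially in the cutoff momentum. The error bound covers the energy cutoff, the truncation of the basis and the self-consistency of both fields.

The construction uses known ideas. Smoothing functions with vanishing moments go back to Strutinsky [10], and regulators with vanishing Mellin moments were studied by Padilla and Smith [11]. Our weight is a continuous version of generalized Richardson extrapolation [12]. The new results are the resulting HFB scheme, its error bounds and the regularity of the exact solution.

Section II defines the method. Section III states and proves the convergence results, and Sec. IV summarizes them and their limitations.

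## II. The Formalism

We use trap units, $m=\omega=\hbar=k_B=1$. The two spin states are equally populated. The coupling constant $g=4\pi a$, the chemical potential $\mu$ and the temperature $T\ge0$ are fixed.

The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm. The positive constants $C,c$ may change from line to line, but the base of $C^n$ is always a pure number.

### A. HFB approach and sharp cutoffs

With Hartree field $W$ and pairing field $\Delta$, the quasiparticle hamiltonian is

$$
H=\sigma_zh_0+V,\qquad h_0=\frac{p^2+r^2}{2},\qquad
V=\begin{pmatrix}W-\mu&\Delta\\ \Delta^*&\mu-W\end{pmatrix}. \tag{1}
$$

Its eigenfunctions $(u_\alpha,v_\alpha)$ have energies $E_\alpha$ of both signs. Let $f$ be the Fermi function. The density per spin state and the regularized pair density of Refs. [1–3] are

$$
\rho(\mathbf r)=f(H)_{11}(\mathbf r,\mathbf r),\qquad
\nu(\mathbf r)=-\lim_{\mathbf s\to0}\Big[f(H)_{12}\big(\mathbf r+\tfrac{\mathbf s}{2},\mathbf r-\tfrac{\mathbf s}{2}\big)+\frac{\Delta(\mathbf r)}{4\pi s}\Big]. \tag{2}
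$$

The exact HFB equations are

$$
W=g\rho,\qquad \Delta=-g\nu. \tag{3}
$$

The simplest approximation with a sharp cutoff $\lambda$ is

$$
\rho_\lambda=\sum_{|E_\alpha|\le\lambda}|u_\alpha|^2f(E_\alpha),\qquad
\nu_\lambda=\sum_{0<E_\alpha\le\lambda}u_\alpha v_\alpha^*[1-2f(E_\alpha)]-\frac{\sqrt{2\lambda}}{2\pi^2}\Delta. \tag{4}
$$

Scheme (b) of Ref. [3] sums over all states obtained in the basis of shells $0,\dots,N_C$ and replaces $\sqrt{2\lambda}$ by

$$
k_C-\frac{k_F}{2}\ln\frac{k_C+k_F}{k_C-k_F},\qquad k_C^2=2N_C+3-r^2,\qquad k_F^2=2\mu-r^2-2W. \tag{5}
$$

### B. Weighted average in the regularization procedure

Choose an integer $n\ge1$ and a largest cutoff $\Lambda$. For a function $O(\lambda)$ define

$$
\langle O\rangle=\frac1Z\int_1^2 dy\,\frac{B^{(n)}(y)}{\sqrt y}\,O(\Lambda/y),\qquad B(y)=[(y-1)(2-y)]^{3n+8}, \tag{6}
$$

where

$$
Z=\frac{\Gamma(n+\frac12)}{\sqrt\pi}\int_1^2dy\,B(y)\,y^{-n-1/2}.
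$$

Integrating by parts $n$ times gives

$$
\langle1\rangle=1,\qquad \langle\lambda^{1/2}\rangle>0,\qquad \langle\lambda^{1/2-j}\rangle=0\quad(j=1,\dots,n). \tag{7}
$$

Our prescription is to use $\langle\rho_\lambda\rangle$ and $\langle\nu_\lambda\rangle$. Equivalently, each state receives the weight $\chi(E_\alpha)$, and the gap equation contains a position-independent coupling constant:

$$
\chi(E)=\langle\theta(\lambda-|E|)\rangle,\qquad \frac1{g_{\rm eff}}=\frac1g-\frac{\langle\sqrt{2\lambda}\rangle}{2\pi^2}. \tag{8}
$$

The weight is 1 for $|E|\le\Lambda/2$ and 0 for $|E|\ge\Lambda$. One diagonalization per iteration is therefore sufficient.

We will need a bound on the weight. Write $\langle O\rangle=\int w(\lambda)O(\lambda)\,d\lambda$. On $[\Lambda/2,\Lambda]$ we have $w=y^{3/2}B^{(n)}(y)/(Z\Lambda)$ with $y=\Lambda/\lambda$. This vanishes to order $2n+8$ at the end points, so $w$ has $2n+7$ continuous derivatives on the real line.

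Cauchy's estimate gives $|B^{(n)}|\le C^nn!$ on bounded sets, while $Z\ge C^{-n}n!$. The expression for $w$ is thus bounded by $C^n/\Lambda$ within a complex distance $\Lambda/4$ of the interval. A second use of Cauchy's estimate gives

$$
|w^{(j)}|\le C^n j!\,\Lambda^{-j-1}\qquad(0\le j\le2n+7). \tag{9}
$$

### C. Truncated oscillator basis

Let $P$ project on the shells $0,\dots,N_C$ of $h_0$, and put $\Lambda=N_C/2$. We denote by $\rho_C,\nu_C$ the averaged densities computed from the eigenstates of the finite matrix $PHP$.

The fields are also expanded in a finite basis. Let $\mathcal V_M$ be the space of real polynomials of degree at most $M$ multiplied by $e^{-r^2}$. It is spanned by the shells $0,\dots,M$ of the center-of-mass hamiltonian of a pair,

$$
h_c=p^2/4+r^2.
$$

With $\Pi_M$ the orthogonal projector on $\mathcal V_M$, the equations to be solved are

$$
W=g\,\Pi_M\rho_C,\qquad
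\Delta=-g_{\rm eff}\,\Pi_M\sum_{E_\alpha>0}\chi(E_\alpha)\,u_\alpha v_\alpha^*\,[1-2f(E_\alpha)]. \tag{10}
$$

## III. Analytical results

### A. Convergence with a sharp cutoff

Take smooth, bounded, spherically symmetric fields with $\Delta(0)\ne0$. Only $s$ states contribute at $r=0$.

The bases with $N_C=2j$ and $N_C=2j+1$ contain the same $s$ states. The sum in scheme (b) is therefore the same for both. However, the counterterm changes by $\Delta(0)[1+o(1)]/(2\pi^2\sqrt{2N_C})$ according to Eq. (5). For at least one of the two cutoffs,

$$
|\nu_{(b)}(0)-\nu(0)|\ge\frac{|\Delta(0)|}{4\pi^2\sqrt{2N_C}}\,[1+o(1)]. \tag{11}
$$

Self-consistency cannot remove the power law. Suppose that $T>0$ and that the solutions of scheme (b) converge uniformly to fields with $\Delta(0)\ne0$. A change $\delta V$ alters $f(PHP)$ by at most $\|\delta V\|/4T$ in norm. Since $P(0,0)\le CN_C^{3/2}$, it alters the sum at the origin by at most $CN_C^{3/2}\|\delta V\|$. Subtracting the two gap equations at $r=0$ shows that the solutions for $2j$ and $2j+1$ differ by at least $cN_C^{-2}$ in the maximum norm.

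Now consider a sharp quasiparticle cutoff with any counterterm whose derivative is $\Delta(0)[1+o(1)]/(2\pi^2\sqrt{2\lambda})$. This allows any finite number of semiclassical corrections. Because $V$ is bounded, $[\lambda,2\lambda]$ contains at most $\lambda/2+O(1)$ $s$ levels. For large $\lambda$ it therefore contains a level-free interval of length 1. On that interval the sum is constant and the counterterm changes by at least $c\lambda^{-1/2}$. The error in $\nu(0)$ is thus not $o(\lambda^{-1/2})$.

### B. Convergence of the weighted regularization

Our first bound is local. It holds for any shape of the trap and for complex $\Delta$. Write $H=\sigma_zp^2/2+U(\mathbf x)$. For a point $\mathbf r$ and a length $d>0$ put

$$
S=\sum_{|\beta|\le2n+7}\frac{d^{|\beta|}}{\beta!}\sup_{|\mathbf x-\mathbf r|\le d}|\partial^\beta U(\mathbf x)|,\qquad
K=\frac{2n+8}{d}+\sqrt S+\sqrt{nT}.
$$

**Result 1.** *If $U$ is smooth and $\Lambda\ge K^2$, then at the point $\mathbf r$*

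$$
|\langle\rho_\lambda\rangle-\rho|+|\langle\nu_\lambda\rangle-\nu|
\le C^n\Lambda^{3/2}\Big(\frac{K^2}{\Lambda}\Big)^{n+2}\Big[1+(d^2\Lambda)^{3/4}\frac{K^2}{\Lambda}\Big]. \tag{12}
$$

*For fixed $n$ the error is therefore $O(\Lambda^{-n-1/2})$.*

To prove this, we expand the omitted high-energy contribution in gradients with a controlled remainder. The moment conditions (7) then remove the leading terms.

*Separation of the high energies.* With $\Theta(E)=\langle\theta(-E-\lambda)\rangle$ we have

$$
f=\chi f+\Theta+[f-\theta(-E)](1-\chi). \tag{13}
$$

The first term gives the weighted sums. For $|\mathbf x-\mathbf r|\le d/2$ and $\mathcal E\ge\Lambda/2$, the interior elliptic estimate on a ball of radius $\mathcal E^{-1/2}$ gives

$$
|\Phi(\mathbf x)|\le C\big(\mathcal E^{3/4}\|\Phi\|+\mathcal E^{-1/4}\|H\Phi\|\big). \tag{14}
$$

Hence $\sum_{|E_\alpha|\le\mathcal E}(|u_\alpha|^2+|v_\alpha|^2)\le C\mathcal E^{3/2}$. The last term of Eq. (13) therefore has a continuous kernel bounded by $C^n\Lambda^{3/2}e^{-\Lambda/2T}$. This is within the bound (12), since $e^{-\Lambda/2T}\le C^n(nT/\Lambda)^{n+2}$.

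It remains to treat $\Theta(H)$, for which we use the method of Helffer and Sjöstrand [13]. Put $J=2n+6$ and $z=\xi+i\eta$. Let $\tau$ be a fixed smooth function supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. Define

$$
\tilde\Theta(z)=\Theta(\xi)+\tau(\eta/\Lambda)\sum_{j=1}^{J+1}\Theta^{(j)}(\xi)\frac{(i\eta)^j}{j!}.
$$

The Cauchy-Pompeiu formula gives

$$
\Theta(E)=\frac12+\int\frac{dm(z)}{z-E},\qquad dm=-\frac1\pi\,\partial_{\bar z}\tilde\Theta\,d\xi\,d\eta. \tag{15}
$$

The $\eta$ integral is taken symmetrically at infinity. The truncated integrals are bounded uniformly in $E$, so the formula also holds strongly for $H$. The measure is supported in $-\Lambda\le\xi\le-\Lambda/2$. By Eq. (9),

$$
|dm|\le C^nt^{J+1}\,\frac{d\xi\,d\eta}{\Lambda},\qquad t=\min(1,|\eta|/\Lambda). \tag{16}
$$

*Expansion of the resolvent.* Choose a smooth $\varphi$ that equals 1 within $d/2$ of $\mathbf r$, vanishes beyond $d$, and satisfies $|\partial^\beta\varphi|\le(CJ/d)^{|\beta|}$ for $|\beta|\le J+1$. Such a function is obtained by repeated convolution [14]. Near $(\mathbf r,\mathbf r)$, Fourier inversion gives, in the sense of distributions,

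$$
\Theta(H)(\mathbf x,\mathbf x')=\int\frac{d^3k}{(2\pi)^3}e^{i\mathbf k\cdot(\mathbf x-\mathbf x')}a(\mathbf x,\mathbf k),\qquad
a=e^{-i\mathbf k\cdot\mathbf x}\,\Theta(H)\big(e^{i\mathbf k\cdot\mathbf x}\varphi\big). \tag{17}
$$

Let $\epsilon=k^2/2$ and $R=(z-\sigma_z\epsilon)^{-1}$. As in the usual parametrix construction [15], define matrix functions by

$$
R_{-1}=0,\qquad R_0=R\varphi,\qquad R_l=R\,(\sigma_z\mathbf k\cdot\mathbf p\,R_{l-1}+HR_{l-2}).
$$

The recursion telescopes to the exact identity

$$
(z-H)^{-1}\big(e^{i\mathbf k\cdot\mathbf x}\varphi\big)=e^{i\mathbf k\cdot\mathbf x}\sum_{l<J}R_l+(z-H)^{-1}\big(e^{i\mathbf k\cdot\mathbf x}\mathcal R\big), \tag{18}
$$

where $\mathcal R=\sigma_z\mathbf k\cdot\mathbf p\,R_{J-1}+H(R_{J-2}+R_{J-1})$.

To control the dependence on $n$, introduce for $0\le l\le J+1$ the norms

$$
|\Phi|_l=\sum_{|\beta|\le J+1-l}\frac{d_l^{|\beta|}}{\beta!}\sup|\partial^\beta\Phi|,\qquad d_l=d\Big(1-\frac{l}{J+2}\Big),
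$$

with suprema over the ball of radius $d$. We have $|\varphi|_0\le C^n$, and Leibniz's rule gives $|U\Phi|_l\le S|\Phi|_l$. The inequality $j\,d_{l+1}^{j-1}(d_l-d_{l+1})\le d_l^j$ gives $|\partial_i\Phi|_{l+1}\le K|\Phi|_l$. Consequently $|H\Phi|_{l+2}\le CK^2|\Phi|_l$.

Put $\kappa^2=k^2+|z|$. On the support of $dm$ we have $|R|\le C/(t\kappa^2)$, as one sees separately for $k^2\le4\Lambda$ and $k^2>4\Lambda$. Induction on $l$, together with $K^2\le2\kappa^2$, yields

$$
|R_l|_l\le\frac{C^n}{t\kappa^2}\Big(\frac{CK}{t\kappa}\Big)^l,\qquad
\|\mathcal R\|\le C^nd^{3/2}\Big(\frac{K}{t\kappa}\Big)^J. \tag{19}
$$

By Eq. (14) with $\mathcal E=|z|$, the last term of Eq. (18) is bounded near $\mathbf r$ by $C|z|^{3/4}\|\mathcal R\|/|\eta|$. We integrate this with Eq. (16), using $t/|\eta|\le C/|z|$ and $\int d^3k\,\kappa^{-J}\le C|z|^{(3-J)/2}$. Its contribution to Eq. (17) is continuous and bounded by

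$$
C^n(d^2\Lambda)^{3/4}\Lambda^{3/2}(K^2/\Lambda)^{n+3}. \tag{20}
$$

*The terms with $l\ge4$.* The other contributions to $a$ are $a_l=\frac12\varphi\,\delta_{l0}+\int dm\,R_l$. For $l\ge4$, Eqs. (16) and (19) show that $a_l$ gives a continuous kernel bounded by

$$
C^n\Lambda^{3/2}(K^2/\Lambda)^{l/2}. \tag{21}
$$

Each entry of $R_l$ is a finite sum of terms $c(\mathbf x)\,\mathbf k^\beta(z-\epsilon)^{-i}(z+\epsilon)^{-j}$ with $|\beta|-2(i+j)=-2-l$. Odd $l$ therefore give zero at $\mathbf x=\mathbf x'$.

For even $l$, decompose into partial fractions and apply Eq. (15) and its derivatives. The constants $\frac12$ cancel, because the residues at the simple poles add up to zero. The poles at $+\epsilon$ give nothing further, because $\Theta$ vanishes there. What remains of $\int d^3k\,a_l$ is a combination of the integrals

$$
\int_0^\infty d\epsilon\,\epsilon^{\,j+(1-l)/2}\,\Theta^{(j)}(-\epsilon)=\text{const}\times\langle\lambda^{(3-l)/2}\rangle. \tag{22}
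$$

The equality follows by integration by parts. By Eq. (7), these integrals vanish for $l=4,6,\dots,2n+2$. Only $l=2n+4$ survives, and Eq. (21) bounds it.

*The terms with $l\le3$.* Near $\mathbf r$ we have $R_0=R$, $R_1=0$, $R_2=RUR$ and $R_3=R\sigma_zR(\mathbf k\cdot\mathbf p\,U)R$. Their 11 entries have poles only at $+\epsilon$ and contribute nothing. Their 12 entries give

$$
-[1-\chi(\epsilon)]\Big[\frac{\Delta(\mathbf x)}{k^2}+\frac{i\mathbf k\cdot\nabla\Delta(\mathbf x)}{k^4}\Big].
$$

Set $\mathbf x,\mathbf x'=\mathbf r\pm\mathbf s/2$. The Fourier transform of the second bracket, taken as a principal value at $k=0$, is

$$
\frac{\Delta(\mathbf x)}{4\pi s}-\frac{\hat{\mathbf s}\cdot\nabla\Delta(\mathbf x)}{8\pi}=\frac{\Delta(\mathbf r)}{4\pi s}+O(s).
$$

This cancels the subtraction in Eq. (2). The part containing $\chi$ is continuous and tends to $\Delta(\mathbf r)\langle\sqrt{2\lambda}\rangle/2\pi^2$, which reproduces the averaged counterterm of Eq. (4). Together with Eqs. (20) and (21), this proves Eq. (12).

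### C. Effect of the basis truncation

We return to the spherical harmonic trap and take real fields $X=(W,\Delta)$, which need not be spherically symmetric. Writing $X(\mathbf x)=\int d^3q\,\hat X(\mathbf q)e^{i\mathbf q\cdot\mathbf x}$, we measure analyticity by

$$
[X]_d=\int d^3q\,(|\hat W|+|\hat\Delta|)\,e^{dq},\qquad0<d\le1.
$$

**Result 2.** *Let $[X]_d\le Q$. If $T=0$, assume also that all $|E_\alpha|\ge\delta>0$. There are a number $c_0>0$ and a constant $c_1(d)>0$ such that, for large $N_C$,*

$$
|\rho_C-\rho|+|\nu_C-\nu|\le CN_C^4\,e^{-n}\qquad\text{for }\ n\le c_1\sqrt{N_C},\quad r\le c_0\sqrt{N_C}. \tag{23}
$$

*The constant $C$ and the threshold for $N_C$ depend only on $d,Q,\mu,T,\delta$.*

First apply Result 1 with radius $d/2$. Here $S\le C(1+r^2)+|\mu|+Q$ for every $n$, with a numerical $C$. We can make $K^2/\Lambda$ smaller than any prescribed number by taking $c_0$ and $c_1/d$ small and $N_C$ large. The bound (12) then becomes $C\Lambda^{9/4}e^{-n}$.

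It remains to compare $H$ with $H'=\sigma_zh_0+PVP$. The states of $H'$ in the window $|E|\le\Lambda$ are those of the truncated problem. We use exponential weights in the manner of Combes and Thomas [16].

Let $\psi$ be a bounded real function of $\sqrt{h_0}$ with Lipschitz constant $b\le1$. At energy $\epsilon$, a ladder operator $\hat a$ has size at most $\sqrt\epsilon$, while $\psi$ changes by at most $b/\sqrt\epsilon$ between neighboring shells. Thus $\|e^\psi\hat ae^{-\psi}-\hat a\|\le Cb$, and likewise for $\hat a^\dagger$. Duhamel's formula gives

$$
\big\|e^\psi e^{i(\mathbf q\cdot\mathbf x+\mathbf x_0\cdot\mathbf p)}e^{-\psi}\big\|\le e^{C_1b(q+x_0)} \tag{24}
$$

with a number $C_1\ge1$.

Take $b=d/C_1$ and $\psi=b\big[\min(\sqrt{h_0},\sqrt{2\Lambda})-\sqrt{3\Lambda/2}\big]_+$. Then $\|e^\psi Ve^{-\psi}\|\le|\mu|+Q$, and the same bound holds for $PVP$.

Let $\Phi$ be a normalized window state of $H$ or $H'$. Projecting its eigenvalue equation on $h_0>3\Lambda/2$ gives

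$$
\|e^\psi\Phi\|\le1+\frac{2(|\mu|+Q)}{\Lambda}\|e^\psi\Phi\|.
$$

Hence $\|e^\psi\Phi\|\le2$ for large $\Lambda$. Outside the basis $\psi\ge b\sqrt\Lambda/6$. Since $H-H'=(1-P)V+PV(1-P)$, we obtain

$$
\|(H-H')\Phi\|\le Ce^{-b\sqrt\Lambda/6}. \tag{25}
$$

At $T=0$ this also excludes eigenvalues of $H'$ from $(-\delta/2,\delta/2)$. In all cases, $F=\chi f$ has a Lipschitz constant $O(C^n)$ on the union of the two spectra.

Put $D=F(H)-F(H')$. Its matrix element between eigenstates of $H$ and $H'$ equals that of $H-H'$ multiplied by $[F(E)-F(E')]/(E-E')$. It vanishes unless one of the two states lies in the window. There are $O(\Lambda^3)$ window states, so the Hilbert-Schmidt norms satisfy

$$
\|D\|_{\rm HS}=O\big(C^n\Lambda^{3/2}e^{-b\sqrt\Lambda/6}\big),\qquad
\|h_0Dh_0\|_{\rm HS}=O\big(C^n\Lambda^{7/2}\big).
$$

The Sobolev inequality $\sup|\Phi|\le C\|h_0^{7/8}\Phi\|$ and Hölder's inequality in the oscillator basis give

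$$
\sup|D(\mathbf r,\mathbf r)|\le C\|D\|_{\rm HS}^{1/8}\,\|h_0Dh_0\|_{\rm HS}^{7/8}=O\big(C^n\Lambda^4e^{-b\sqrt\Lambda/48}\big).
$$

For small $c_1$ this is $O(\Lambda^4e^{-n})$, which proves Eq. (23).

### D. Regularity of the exact solution

By a *solution* of Eq. (3) we mean a pair of real $C^2$ fields that vanish at infinity and have bounded first and second derivatives. At $T=0$ we also require that no quasiparticle energy vanish. The next result shows that analyticity need not be assumed.

**Result 3.** *Every solution $X_*$ satisfies $\|e^{2b\sqrt{h_c}}X_*\|<\infty$ for some $b>0$.*

*Structure of the equations.* Let $G_0=(z-\sigma_zh_0)^{-1}$ and $G=(z-H)^{-1}$. Insert $G=G_0+G_0VG_0+G_0VGVG_0$ in the Matsubara sum for $f(H)$. In the first-order term, split $f(z)=\theta(-{\rm Re}\,z)+f_1(z)$. This gives

$$
f(H)=f(\sigma_zh_0)+I+\oint\frac{dz}{2\pi i}\,f_1\,G_0VG_0+T\sum_{z=i\omega}G_0VGVG_0. \tag{26}
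$$

The contour consists of two wedges around the spectrum, with vertices $\pm1$ and half-angle $\pi/4$. On it $f_1$ decreases exponentially. At $T=0$ we have $f_1=0$, and the sum becomes $\int d\omega/2\pi$.

The first-order term $I$ of $\theta(-H)$ is off-diagonal, with $I_{12}=-\int_0^\infty dt\,e^{-th_0}\Delta e^{-th_0}$. Separating center-of-mass and relative motion in Mehler's formula gives

$$
I_{12}\big(\mathbf r+\tfrac{\mathbf s}2,\mathbf r-\tfrac{\mathbf s}2\big)=-\int_0^\infty dt\,\frac{e^{-s^2\coth(t)/4}}{(4\pi\sinh t)^{3/2}}\,(e^{-th_c}\Delta)(\mathbf r).
$$

Since $e^{-th_c}\Delta-\Delta=O(t(1+r^2))$, the limit (2) exists for this term and is $O(1+r^2)$. Beta-function integrals then give

$$
\nu=-A\Delta+\tilde\nu,\qquad
A=\frac{\Gamma(\frac34+\frac{h_c}{2})}{2\sqrt2\,\pi\,\Gamma(\frac14+\frac{h_c}{2})},\qquad
A^{-1}=4\sqrt\pi\int_0^\infty\frac{e^{-th_c}\,dt}{\sqrt{\sinh t}}, \tag{27}
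$$

where $\tilde\nu$ comes from the last two terms of Eq. (26). The ratio of Gamma functions is the one known from the two-atom problem [17].

Let $\mathcal B$ be the space of continuous functions vanishing at infinity, with the maximum norm. By Mehler's formula, $e_{\mathbf x}=(h_0+|z|)^{-1}\delta_{\mathbf x}$ is a continuous $L^2$-valued function of $\mathbf x$. It vanishes at infinity and has norm at most $C(1+|z|)^{-1/4}$.

On the wedges and on the imaginary axis, $\|(h_0+|z|)G_0\|\le C$. At the Matsubara frequencies, $\|G\|\le C/(1+|\omega|)$, and this persists under small complex changes of $V$. Each integrand in Eq. (26) thus has a kernel $\langle e_{\mathbf x}|\mathcal O|e_{\mathbf x'}\rangle$, where $\mathcal O$ is bounded and analytic in $V$. The Matsubara terms are $O(|\omega|^{-3/2})$, so the sum converges uniformly.

The map $\mathcal O\mapsto\langle e_{\mathbf x}|\mathcal O|e_{\mathbf x}\rangle$ is compact into $\mathcal B$ by the Arzelà-Ascoli theorem. Therefore *$\rho$ and $\tilde\nu$ are analytic functions of the fields in $\mathcal B$, with compact derivative.* This holds near any real fields, provided that $H$ is invertible when $T=0$.

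Treat $\Delta$ and $\Delta^*$ as independent. Equation (3) then becomes a fixed-point equation $X=\mathcal K(X)$ with components

$$
W=g\rho,\qquad \Delta=A^{-1}(\tilde\nu+\Delta/g), \tag{28}
$$

and the corresponding equation for $\Delta^*$.

*Analyticity.* We use Angenent's device of inserting symmetry parameters [18]. For real $\zeta=(\mathbf x_0,\mathbf q)$, conjugate by $e^{i\sigma_z\mathbf q\cdot\mathbf x}e^{i\mathbf x_0\cdot\mathbf p}$. The solution becomes $X_\zeta$, with components $W(\mathbf x+\mathbf x_0)$ and $e^{\pm2i\mathbf q\cdot\mathbf x}\Delta(\mathbf x+\mathbf x_0)$. It is continuous in $\zeta$ with values in $\mathcal B$ and solves the transformed equation $X=\mathcal K_\zeta(X)$.

The map $\mathcal K_\zeta$ extends analytically to small complex $\zeta$, for three reasons:

- The change of $\sigma_zh_0$ is a polynomial in $\zeta$ with $h_0$-bound $O(|\zeta|)$, so the resolvent estimates persist.
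- The term $f(h_0)(\mathbf x,\mathbf x)$ is the convergent sum of Gaussians $\sum_{j\ge1}(-1)^{j+1}e^{-jh_0/T}(\mathbf x,\mathbf x)$.
- The Gaussian kernel of $e^{-th_c}$, after the complex displacement, defines a compact operator on $\mathcal B$ that is bounded uniformly in $t$. This controls $A^{-1}$ in Eq. (27).

The operator $1-\mathcal K'(X_*)$ is Fredholm of index zero. Choose finite combinations $\phi_i$ of oscillator functions dual to a basis of its kernel, and choose $y_i$ spanning a complement of its range. With $\mathcal J=\sum_i|y_i\rangle\langle\phi_i|$, the operator $1-\mathcal K'(X_*)+\mathcal J$ is invertible.

For real $\zeta$, $X_\zeta$ solves

$$
X-\mathcal K_\zeta(X)+\mathcal JX=\mathcal JX_\zeta.
$$

The right-hand side is entire in $\zeta$, because the displacement can be moved onto the $\phi_i$. By the analytic implicit function theorem and its uniqueness statement, $X_\zeta$ is analytic near $\zeta=0$. Cauchy's estimate now bounds $\partial^\beta X_*$ and $\mathbf x^\beta\Delta$ by $C^{|\beta|+1}\beta!$. Hence $X_*$ is bounded and analytic in a strip, and $\Delta$ decays exponentially.

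*Decay of $W$.* Repeat the expansion (26) with $h_0$ replaced by $h_1=h_0+W-\mu+U_1$. Here $U_1$ is continuous, has compact support and makes $h_1\ge\frac32$. The new perturbation $V_1=H-\sigma_zh_1$ decays exponentially.

In the 11 entry, $f(h_1)(\mathbf r,\mathbf r)$ has a Gaussian bound by the Feynman-Kac formula. Every other term contains $V_1(z-\sigma_zh_1)^{-1}\delta_{\mathbf r}$. Conjugation with $e^{-c\hat{\mathbf r}\cdot\mathbf x}$ is a small imaginary shift of $\mathbf p$, so this vector has norm at most $Ce^{-cr}(1+|z|)^{-1/4}$. Thus $W=g\rho$ decays exponentially too.

The overlap of $X_*$ with a coherent state of $h_c$ centered at $(\mathbf x_0,\mathbf q)$ is now $O(e^{-cx_0})$ by decay and $O(e^{-cq})$ by analyticity. Expanding $X_*$ in coherent states and applying Eq. (24), rescaled to $h_c$, proves Result 3.

### E. Convergence of the self-consistent solution

Define the residual

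$$
\mathcal F(X)=(\rho-W/g,\ -\nu-\Delta/g),
$$

which is half the gradient of the grand potential. Let $L$ be its derivative at $X_*$. We call $X_*$ *stable* if, for some $\gamma>0$,

$$
\langle Y|LY\rangle\ge\gamma\|Y\|^2\qquad\text{for all }Y\in\mathcal V_M\times\mathcal V_M\text{ and all }M. \tag{29}
$$

This says that $X_*$ is a nondegenerate local minimum. The phase mode does not occur, since the fields are real.

**Result 4.** *Let $X_*$ be a stable solution. There are constants $c,c_1,c_2,C>0$ such that, if $N_C$ is large and*

$$
n\le c_1\sqrt{N_C},\qquad \ln^2N_C\le\sqrt M\le c_2n,
$$

*the finite system (10) has a solution $X_C$ with $\sup|X_C-X_*|\le Ce^{-c\sqrt M}$. For the largest allowed $n$ and $M$,*

$$
\boxed{\ \sup_{\mathbf r}\big(|W_C-W_*|+|\Delta_C-\Delta_*|\big)\le C\,e^{-c'\sqrt{N_C}}\ } \tag{30}
$$

*with $c'>0$.*

The constants need not be known in advance. The choice $n=\lfloor\sqrt{N_C}/\ln N_C\rfloor$, $M=\lfloor N_C/\ln^4N_C\rfloor$ is eventually allowed and converges faster than any power of $N_C$.

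For the proof we need bounds on $Y\in\mathcal V_M$. The ladder operators give $\|x_i^jY\|+\|p_i^jY\|\le2[C(M+j)]^{j/2}\|Y\|$. Summing the exponential series and using the Schwarz inequality, we find, for $0<d\le1$,

$$
\int d^3x\,\big(|Y(\mathbf x)|+|\hat Y(\mathbf x)|\big)e^{d|\mathbf x|}\le C_d\,e^{C_2d\sqrt M}\|Y\|,\qquad
\sup|Y|+\int|Y|\le CM\|Y\|, \tag{31}
$$

where $C_2$ is a number.

Put $X_M=\Pi_MX_*$. By Result 3 and $A^2\le Ch_c$,

$$
\sup|X_M-X_*|+\|A(\Delta_M-\Delta_*)\|\le Ce^{-b\sqrt M}. \tag{32}
$$

Consider the fields $X=X_M+Y$, where $Y\in\mathcal V_M\times\mathcal V_M$ lies in the ball $\|Y\|\le e^{-b\sqrt M/2}$. Choose $d$ with $C_2d\le b/2$. Applying Eq. (31) to $Y$ and to each shell of $X_*$ shows that $[X]_d$ is bounded independently of $M$. These fields also tend uniformly to $X_*$, so the spectral gap persists at $T=0$. Result 2 therefore holds uniformly on the ball.

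By Sec. III D, $\mathcal F$ is the sum of the linear term $(0,A\Delta)$ and an analytic map on $\mathcal B$. Taylor expansion around $\mathcal F(X_*)=0$, together with Eqs. (29), (31) and (32), gives

$$
\langle Y|\mathcal F(X)\rangle\ge\gamma\|Y\|^2-CM^3e^{-b\sqrt M}\|Y\|. \tag{33}
$$

Let $\mathcal F_C$ be the residual formed with $\rho_C,\nu_C$. It is continuous on the ball, and Eq. (10) is equivalent to $\Pi_M\mathcal F_C(X)=0$.

For $r\le c_0\sqrt{N_C}$, the difference $\mathcal F_C-\mathcal F$ is bounded by Eq. (23). For larger $r$ it is $O(C^nN_C^{3/2}(1+r^2))$, while Eq. (31) with $d=1$ gives

$$
\int_{r>c_0\sqrt{N_C}}d^3r\,(1+r^2)|Y|\le C\exp\big(C_2\sqrt M-\tfrac12c_0\sqrt{N_C}\big)\|Y\|.
$$

Take $c_2\le\min(1,1/(2b))$ and decrease $c_1$ if necessary. The two regions together then give

$$
|\langle Y|\mathcal F_C(X)-\mathcal F(X)\rangle|\le CN_C^4e^{-n}\|Y\|\le Ce^{-b\sqrt M}\|Y\|. \tag{34}
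$$

By Eqs. (33) and (34), $\langle Y|\mathcal F_C(X)\rangle>0$ on the boundary of the ball for large $N_C$. Brouwer's theorem gives a zero of $\Pi_M\mathcal F_C$ inside it. Its distance from $X_*$ in the maximum norm is at most $CMe^{-b\sqrt M/2}$. This proves Result 4.

### F. Optimality of the rate

Consider any prescription that computes $\nu(\mathbf r)$ from the matrix $PHP$ and the values of the fields at $\mathbf r$. We show that, on the class of fields in Result 2, its worst-case error is at least $e^{-C\sqrt{N_C}}$.

The $s$ states $\psi_j=e^{-r^2}L_j^{1/2}(2r^2)/L_j^{1/2}(0)$ of $h_c$ satisfy $|\psi_j|\le\psi_j(0)=1$. By Eq. (27), they are eigenfunctions of $A$ with eigenvalues

$$
A_j=\frac{\Gamma(j+\frac32)}{2\sqrt2\,\pi\,j!}\sim\frac{\sqrt j}{2\sqrt2\,\pi}.
$$

Take $j=N_C+1$ and add $\varepsilon(\psi_j-\psi_{2j})$ to $\Delta$, with $\varepsilon=e^{-C\sqrt{N_C}}$. For large $C$, Eq. (31) shows that $[X]_d$ changes by $o(1)$.

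Products of two basis functions lie in $\mathcal V_{2N_C}$, which is orthogonal to the added term. Hence neither $PHP$ nor $\Delta(0)$ changes. By Eq. (27), however, $\nu(0)$ changes by $\varepsilon[A_{2j}-A_j+O(1)]$, which exceeds $2\varepsilon$ for large $N_C$. The prescription is therefore wrong by at least $\varepsilon$ for one of the two fields.

## IV. Conclusions

With a sharp cutoff, the discrete spectrum of the trap limits the accuracy of the pair density to the inverse square root of the cutoff energy. This applies to scheme (b) of Ref. [3] and persists when gradient corrections are added.

Averaging over cutoffs with the weight (6) removes both the level fluctuations and the first $n$ smooth corrections. In any geometry, the error for smooth fields is $O(\Lambda^{-n-1/2})$. In a spherical harmonic trap, the finite self-consistent equations (10) reproduce every stable HFB solution with an error $e^{-c\sqrt{N_C}}$.

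These results are asymptotic. We have not optimized the constants or performed numerical calculations, so we do not know at which cutoff the method becomes more accurate in practice. The weights are not confined to $[0,1]$ and can grow like $C^n$, which amplifies rounding errors at high order. Result 4 assumes that a stable exact solution exists, and it does not address the convergence of a particular iteration procedure. Extending it to deformed traps would require a substitute for the explicit operator (27).

## References

[1] G. Bruun, Y. Castin, R. Dum, and K. Burnett, Eur. Phys. J. D **7**, 433 (1999).

[2] A. Bulgac and Y. Yu, Phys. Rev. Lett. **88**, 042504 (2002).

[3] M. Grasso and M. Urban, Phys. Rev. A **68**, 033610 (2003).

[4] X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. A **75**, 023614 (2007).

[5] J. C. Pei, A. T. Kruppa, and W. Nazarewicz, Phys. Rev. C **84**, 024311 (2011).

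[6] S. Simonucci, P. Pieri, and G. C. Strinati, Phys. Rev. B **87**, 214507 (2013).

[7] J. C. Pei, N. Fei, Y. N. Zhang, and P. Schuck, arXiv:1509.02616.

[8] G. Wlazłowski, P. Magierski, M. M. Forbes, and A. Bulgac, arXiv:2602.08982.

[9] P. J. Borycki, J. Dobaczewski, W. Nazarewicz, and M. V. Stoitsov, Phys. Rev. C **73**, 044319 (2006).

[10] V. M. Strutinsky, Nucl. Phys. A **95**, 420 (1967); **122**, 1 (1968).

[11] A. Padilla and R. G. C. Smith, arXiv:2401.10981.

[12] A. Sidi, *Practical Extrapolation Methods* (Cambridge University Press, 2003).

[13] B. Helffer and J. Sjöstrand, Lect. Notes Phys. **345**, 118 (1989).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 1.4.

[15] R. T. Seeley, Proc. Symp. Pure Math. **10**, 288 (1967).

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

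[18] S. B. Angenent, Proc. R. Soc. Edinburgh A **115**, 91 (1990).
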